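\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\Q{{\mathbb Q}} \def\C{{\mathbb C}}
\def\cA{{\mathcal A}} \def\cC{{\mathcal C}} \def\cE{{\mathcal E}} \def\cG{{\mathcal G}}
\def\cH{{\mathcal H}} \def\cL{{\mathcal L}} \def\cV{{\mathcal V}}
\def\one{{\mathbf 1}} \def\ee{{\mathbf e}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Peck's conjecture beyond the ratio two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(1,\alpha_1,\ldots,\alpha_n)$ be a basis of a real number field $E$. A conjecture of Peck predicts that the system
$$Q^{1/n}\|Q\alpha_i\|\ll(\log Q)^{-\nu_i}\quad(1\le i\le n-1),\qquad Q^{1/n}\|Q\alpha_n\|\ll1$$
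has infinitely many solutions whenever the $\nu_i\ge0$ have sum $1$. Bugeaud and de Mathan, and Dhanda, Flynn and Haynes, proved this when $\max\nu_i\le2\min\nu_i$. We replace their condition by a weaker one, read off from the multiplication table of the basis; for power bases it allows the ratio $n-1$. For every basis with $n\ge3$, we show that the polytope of exponents given by their theorem can be enlarged across each upper facet that is not on Peck's hyperplane. Finally, if $E=\Q(\alpha_1)$, we raise the exponent available for the single coordinate $\alpha_1$ from $2/n$ to a constant multiple of $n^{-3/4}/\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer. Littlewood's conjecture predicts that $\liminf Q\|Q\alpha_1\|\|Q\alpha_2\|=0$ for all real $\alpha_1,\alpha_2$. Cassels and Swinnerton-Dyer \cite{CS} verified it for pairs in a cubic field, and Peck \cite{Pe} found a quantitative form of their theorem that is valid in every degree.

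In all that follows, $n\ge2$ and $(1,\alpha_1,\ldots,\alpha_n)$ is a basis over $\Q$ of a number field $E\subset\R$. We call a vector $\nu=(\nu_1,\ldots,\nu_{n-1})$ of non-negative numbers \emph{attainable} if, for some $C$, infinitely many integers $Q\ge2$ satisfy
\begin{equation}\label{att}
Q^{1/n}\|Q\alpha_i\|\le C(\log Q)^{-\nu_i},\quad 1\le i\le n-1,\qquad Q^{1/n}\|Q\alpha_n\|\le C.
\end{equation}
Peck's theorem says that the vector with all entries $1/(n-1)$ is attainable. He suggested that the saving $\log Q$ can be shared among the $n-1$ coordinates in any way. For powers of $\log Q$, this means that every $\nu$ with $\nu_1+\cdots+\nu_{n-1}=1$ should be attainable.

Bugeaud and de Mathan \cite[Theorem 1.1]{BdM} and, independently, Dhanda, Flynn and Haynes \cite[Theorem 5]{DFH} recently proved the following. If the positive numbers $\eps_1,\ldots,\eps_{n-1}$ satisfy
\begin{equation}\label{two}
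\max_i\eps_i^2\le\min_i\eps_i,
\end{equation}
then there is a positive integer $Q$ with
\begin{equation}\label{unif}
Q^{1/n}\|Q\alpha_i\|\le C\eps_i\quad(i\le n-1),\qquad Q^{1/n}\|Q\alpha_n\|\le C,\qquad
\log Q\le\frac{C}{\eps_1\cdots\eps_{n-1}},
\end{equation}
where $C$ depends only on the basis. The attainable vectors obtained in this way are those with
\begin{equation}\label{poly}
\Theta(\nu):=\sum_{i=1}^{n-1}\max\Bigl\{\nu_i,\ \frac12\max_j\nu_j\Bigr\}\le1.
\end{equation}
The only earlier result outside this polytope that we know of is \cite[Theorem 3]{DFH}, which removes \eqref{two} for the natural basis of a biquadratic field. In the extreme case $\nu=(\kappa,0,\ldots,0)$, raised as a problem in \cite[Section 5]{BdM}, condition \eqref{poly} reads $\kappa\le2/n$, while the conjectured value is $\kappa=1$.

We prove three results that go beyond \eqref{poly}. The first keeps the full conclusion \eqref{unif} under a weaker hypothesis. Let $(\beta_0,\ldots,\beta_n)$ be the basis dual to $(1,\alpha_1,\ldots,\alpha_n)$ for the trace form, and put
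$$c_{ij}^k=\Tr(\alpha_k\beta_i\beta_j/\beta_n)-\alpha_k\Tr(\beta_i\beta_j/\beta_n),\qquad 1\le i,j,k\le n.$$

\begin{Theorem}\label{T1}
There is a constant $C$, depending only on $\alpha_1,\ldots,\alpha_n$, such that \eqref{unif} has a solution $Q\ge2$ for all $\eps_1,\ldots,\eps_{n-1}$ in $(0,1]$ satisfying
\begin{equation}\label{sub}
\eps_i\eps_j\le\eps_k\quad\text{whenever } 1\le i,j,k\le n-1\text{ and } c_{ij}^k\ne0.
\end{equation}
\end{Theorem}

Clearly \eqref{two} implies \eqref{sub}. Here are two families of new cases of Peck's conjecture.

(a) Suppose that $\alpha_i=\alpha^i$ for $1\le i\le n$. If $h$ is non-negative, non-decreasing and concave on $[0,\infty)$, and the numbers $\nu_i=h(n-i)$ have sum $1$, then $\nu$ is attainable. One may take $\nu_i=2(n-i)/(n(n-1))$, for which $\max\nu_i/\min\nu_i=n-1$.

(b) Suppose that $n=3$ and that $\alpha_1$ is quadratic. Then $(\nu_1,1-\nu_1)$ is attainable for $1/3\le\nu_1\le1$. If $\alpha_2$ is quadratic as well, then \eqref{sub} always holds, and we recover \cite[Theorem 3]{DFH}.

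When no $c_{ij}^k$ vanishes, \eqref{sub} is the same as \eqref{two}. Our second result applies to every basis.

\begin{Theorem}\label{T2}
Let $n\ge3$ and $\Theta(\nu)=1$. Assume that $\nu_2,\ldots,\nu_{n-1}$ are smaller than $\nu_1$ and different from $\nu_1/2$, and that at least one of them is smaller than $\nu_1/2$. Then there is $c>0$, depending only on $n$ and $\nu$, such that $(\nu_1+c,\ldots,\nu_{n-1}+c)$ is attainable.
\end{Theorem}

Up to the order of the coordinates, the hypothesis covers the relative interior of every facet of $\{\Theta=1\}$, except the one lying in Peck's hyperplane $\sum\nu_i=1$. In particular, for each $n\ge3$ there is $\kappa_n>2/n$ such that $(\kappa_n,0,\ldots,0)$ is attainable for all bases of all real fields of degree $n+1$.

Our third result shows that, for a primitive element, $2/n$ does not even have the right order of magnitude.

\begin{Theorem}\label{T3}
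Let $n\ge3$, assume that $E=\Q(\alpha_1)$, and put
$$\kappa=\frac{1}{10^{4}\,n^{3/4}\log n}.$$
There is a constant $C$, depending only on $\alpha_1,\ldots,\alpha_n$, such that for every $\eps$ in $(0,1]$ some integer $Q\ge2$ satisfies
$$Q^{1/n}\|Q\alpha_1\|\le C\eps,\qquad Q^{1/n}\|Q\alpha_i\|\le C\quad(2\le i\le n),\qquad \log Q\le C\eps^{-1/\kappa}.$$
In particular, $(\kappa,0,\ldots,0)$ is attainable.
\end{Theorem}

For the same inequalities, \cite{BdM,DFH} give $\log Q\le C\eps^{-n/2}$. We have not optimized the constant $10^4$, and Theorem \ref{T3} is the stronger statement only for very large $n$. The full conjecture remains open; an obstacle to it is described in Section 5.

Following Peck, we take for $Q$ the trace of a fixed element multiplied by a unit. As in \cite{DFH}, the search for the unit becomes a problem about the lattice of logarithms of units. One needs a lattice point in the inverse image of a box under the exponential map. Under \eqref{sub}, this region contains a symmetric convex body of comparable volume, and Minkowski's theorem applies. In Theorems \ref{T2} and \ref{T3} the region is curved, and we use exponential sums. The proof of Theorem \ref{T2} combines Poisson summation with van der Corput's estimates, as in the circle problem. That of Theorem \ref{T3} is a version of Vinogradov's method for an arbitrary lattice, based on the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}. Steinerberger \cite{St} used Vinogradov's method for a similar purpose, for sums of square roots. His exponential sums factor into one-dimensional sums, and ours do not.

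Constants implied by $\ll$, $\asymp$ and $O$ may depend on the basis and on fixed exponents, but never on the $\eps_i$ or on the large parameter $M$. We write $|\cdot|$ for the Euclidean norm and $\ee(t)=e^{2\pi\sqrt{-1}\,t}$. For Minkowski's theorems and the transference theorems we refer to \cite{Ca}. Sections 2, 3 and 4 contain the three proofs, and Section 5 discusses what is left open.

\section{Proof of Theorem \ref{T1}}

Let $\sigma_1,\ldots,\sigma_n$ be the complex embeddings of $E$ other than the identity, and put $\iota(\xi)=(\sigma_1(\xi),\ldots,\sigma_n(\xi))$. The real span $\cE$ of $\iota(E)$ in $\C^n$ is an $\R$-algebra of dimension $n$ for the coordinatewise product, with unit $\one=(1,\ldots,1)$. It is isomorphic to $\R^{r_1-1}\times\C^{r_2}$, where $(r_1,r_2)$ is the signature of $E$. Define real linear forms on $\cE$ by
$$L_k(x)=\sum_{j=1}^n(\sigma_j(\alpha_k)-\alpha_k)x_j,\qquad1\le k\le n.$$
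Then
\begin{equation}\label{Lk}
L_k(\iota(\xi))=\Tr(\alpha_k\xi)-\alpha_k\Tr(\xi),
\end{equation}
so $L_k(\iota(\beta_i))=\delta_{ik}$ for $1\le i,k\le n$. Hence the elements $b_i=\iota(\beta_i/\beta_n)$, $1\le i\le n$, form a basis of $\cE$, with $b_n=\one$. We denote by $[x]_k$ the coordinates of $x$ in this basis. We have
\begin{equation}\label{table}
[x]_k=L_k(\iota(\beta_n)x),\qquad b_ib_j=\sum_{k=1}^nc_{ij}^kb_k.
\end{equation}

For a lattice $\Lambda$ in $\cE$ and $M\ge1$, let $\Lambda_M$ be the lattice obtained from $\Lambda$ by dividing the coordinate $[\,\cdot\,]_n$ by $M$. Its covolume is $\asymp1/M$. The next lemma is a form of Peck's construction, and is used in all three proofs.

\begin{Lemma}\label{transfer}
Let $\cG$ be a finite subset of $E\setminus\{0\}$. There is a lattice $\Lambda$ in $\cE$ with the following property. If $M\ge1$, $\gamma\in\cG$, and
\begin{equation}\label{good}
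x\in\Lambda_M\setminus\{0\},\qquad|x|\le1,\qquad[x]_n\le0,
\end{equation}
then there is an integer $Q\ge2$ with $\log Q\ll M$ and
$$Q^{1/n}\|Q\alpha_k\|\ll|L_k(\iota(\gamma)\exp x)|,\qquad1\le k\le n.$$
\end{Lemma}

\begin{proof}
Let $\Lambda^0$ be the group of those $y\in\cE$ for which $\exp y=\iota(\omega)$ for some unit $\omega$ of $E$. By Dirichlet's unit theorem, it is discrete of rank $(r_1+r_2-1)+r_2=n$. Take $\Lambda=h\Lambda^0$, where $h$ is a large integer.

If $x$ satisfies \eqref{good}, put $z=-(M-1)[x]_n$. Then $0\le z\ll M$ and $x-z\one$ is a non-zero point of $\Lambda$. Thus $z$ is as large as we wish if $h$ is large enough. The unit $\omega$ with $\iota(\omega)=e^{-z}\exp x$ satisfies $|\sigma_j(\omega)|\asymp e^{-z}$ for $1\le j\le n$, and so $|\omega|\asymp e^{nz}$. Fix a positive integer $D$ such that all the $D\gamma$ and $D\gamma\alpha_k$ are algebraic integers. Then $Q=|\Tr(D\gamma\omega)|$ is an integer with $Q\asymp e^{nz}$ and $Q\ge2$. By \eqref{Lk},
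$$\|Q\alpha_k\|\le D|L_k(\iota(\gamma\omega))|=De^{-z}|L_k(\iota(\gamma)\exp x)|.$$
The lemma follows.
\end{proof}

To prove Theorem \ref{T1}, take $\cG=\{\beta_n\}$, put $\eps_n=1$, and consider the norm
$$|x|_\eps=\max_{1\le k\le n}|[x]_k|/\eps_k.$$
Condition \eqref{sub} remains true when the index $n$ is allowed: this is trivial for $k=n$, and $c_{nj}^k=\delta_{jk}$. By \eqref{table}, we therefore have $|xy|_\eps\le C_1|x|_\eps|y|_\eps$, where $C_1=\sum|c_{ij}^k|\ge1$. Summing the exponential series, we get
$$|\exp x|_\eps\le e^{C_1}\qquad\text{if }|x|_\eps\le1.$$
The symmetric convex body $\{|x|_\eps\le1,\ |x|\le1\}$ has volume $\gg\eps_1\cdots\eps_{n-1}$. By Minkowski's theorem, it contains a non-zero point $x$ of $\Lambda_M$ for some $M\ll(\eps_1\cdots\eps_{n-1})^{-1}$. One of $\pm x$ satisfies \eqref{good}. Lemma \ref{transfer} and \eqref{table} now give \eqref{unif}. \qed

\medskip

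To pass from such a statement to attainability, one takes $\eps_i=M^{-\nu_i}$ and lets $M$ tend to infinity. The resulting integers $Q$ are unbounded, because the $\alpha_i$ are irrational.

We now check the two examples. In (a), let $f$ be the minimal polynomial of $\alpha$. By Euler's formula for the dual basis, $\beta_i/\beta_n$ is the coefficient of $X^i$ in $f(X)/(X-\alpha)$. This is a monic polynomial in $\alpha$ of degree $n-i$, with rational coefficients. Hence $c_{ij}^k\ne0$ implies $n-k\le(n-i)+(n-j)$, and then $h(n-k)\le h(n-i)+h(n-j)$.

In (b), the form $x\mapsto[x]_1=L_1(\iota(\beta_3)x)$ involves exactly two coordinates $x_j,x_{j'}$, and it vanishes at $\one$. Its kernel is thus the subalgebra $\{x_j=x_{j'}\}$. This kernel contains $b_2$, so $c_{22}^1=0$, and \eqref{sub} follows from $\eps_1^2\le\eps_2$ alone. If $\alpha_2$ is quadratic, then also $c_{11}^2=0$.

\section{Proof of Theorem \ref{T2}}

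Put $\mu=\nu_1/2$ and $w_i=\max\{\nu_i,\mu\}$, so that $w_1+\cdots+w_{n-1}=1$. Let
$$g_M={\rm diag}(M^{w_1},\ldots,M^{w_{n-1}},M^{-1}).$$
We begin with a lemma that will be used to select the values of $M$.

\begin{Lemma}\label{times}
Let $0<b\le1$. There is $a\in(0,b/4]$, depending only on $n,\mu,b$, such that the following holds for large $M$. Let $i\le n-1$, and let $\Gamma$ be a lattice in $\R^n$ such that, for $0\le s\le b$, all non-zero vectors of $g_{M^s}\Gamma$ have length at least $M^{-a}$. Then there is $s\in[0,b]$ such that every non-zero $u\in g_{M^s}\Gamma$ with $|u|\le M^a$ satisfies $|u_i|>M^{-b}$.
\end{Lemma}

\begin{proof}
Put $B=20n/\mu^2$, $a=b/(4nB^n)$ and $s_j=B^ja$ for $1\le j\le n$. By Minkowski's theorem, every non-zero subgroup of $g_{M^s}\Gamma$, $0\le s\le b$, has covolume $\gg M^{-na}$ in its span.

Suppose that the conclusion fails at $s_1,\ldots,s_n$. Pulling back to $\Gamma$, we find non-zero vectors $u^1,\ldots,u^n\in\Gamma$ with
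$$|u^j|\le M^{2s_j},\qquad|u^j_i|\le M^{-b},\qquad|u^j_l|\le M^{a-\mu s_j}\quad(l\le n-1).$$
Their determinant is $\ll M^{2ns_n-b}=M^{-b/2}$, so it vanishes. Let $j\ge1$ be minimal such that $u^{j+1}$ lies in the span of $u^1,\ldots,u^j$, and put $\Omega=u^1\wedge\cdots\wedge u^j$. Then $0<|\Omega|\le M^{2ns_j}$.

Since $|u^{j+1}|\ge M^{-a}$, the last coordinate of $u^{j+1}$ has modulus $\gg M^{-a}$. The relation $u^{j+1}\wedge\Omega=0$ then shows that the Pl\"ucker coordinates of $\Omega$ that do not involve the index $n$ are $\ll M^{2a-\mu s_{j+1}}|\Omega|$. Take $s=\mu s_{j+1}/2$. The map $g_{M^s}$ multiplies these coordinates by at most $M^s$. It multiplies the other ones by at most $M^{-\mu s}$, because $j<n$. Therefore
$$|g_{M^s}\Omega|\ll M^{2a+2ns_j-\mu^2s_{j+1}/2}=M^{2a-8ns_j},$$
which contradicts the lower bound for covolumes.
\end{proof}

\subsection*{Reduction to a parabola}
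Let $\Lambda$ be given by Lemma \ref{transfer} with $\cG=\{\beta_n\}$, and identify $\cE$ with $\R^n$ by means of the basis $(b_i)$. Put
$$S=\{i:\nu_i<\mu\},\qquad 4\theta=\min_{2\le i\le n-1}\min\{|\nu_i-\mu|,\,2\mu-\nu_i\}.$$
Then $S\ne\emptyset$ and $0<4\theta\le\mu$. Let $\lambda=M^\theta$ and $\eps=M^{-c}$, where $c\in(0,\theta/n)$ will be chosen small in terms of $n$ and $\nu$. Let $q(X)=\frac12\sum_{i,j\in S}c_{ij}^1X_iX_j$. We claim that it suffices to find, for arbitrarily large $M$, a non-zero point of $g_M\Lambda$ with
\begin{equation}\label{region}
X_i\ll\lambda\ \ (i\in S),\qquad X_1+q(X)\ll\eps,\qquad X_i\ll\eps\ \ (i\notin S,\ 2\le i\le n),\qquad X_n\le0.
\end{equation}

Indeed, put $x'=\sum_{i<n}M^{-w_i}X_ib_i$ and $x=x'+X_n\one$. Then $x$ satisfies \eqref{good}. We have $|x'|\ll\lambda M^{-\mu}$, and $[x']_i\ll\lambda^{-2}M^{-\mu}$ for $i\notin S$. By \eqref{table},
\begin{align*}
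[\exp x']_1&=M^{-2\mu}(X_1+q(X))+O(\lambda^{-1}M^{-2\mu}+\lambda^3M^{-3\mu}),\\
[\exp x']_k&=M^{-w_k}X_k+O(\lambda^2M^{-2\mu}),\qquad2\le k\le n-1.
\end{align*}
The choice of $\theta$ gives $[\exp x]_k\ll M^{-\nu_k-c}$ for all $k\le n-1$, and Lemma \ref{transfer} proves the claim.

If $q=0$, then \eqref{region} is solvable by Minkowski's theorem, since $\lambda\eps^n\to\infty$. Otherwise we diagonalize $q$ by a fixed linear change of the variables indexed by $S$; this commutes with $g_M$. We obtain coordinates $(X,Y,Z)\in\R\times\R\times\R^{n-2}$, where $Y=\pm X_1$ and the last coordinate of $Z$ is $X_n$, in which
$$X_1+q=\pm(Y-X^2)+O(|Z|^2).$$
Let $\cL_M$ be the lattice $g_M\Lambda$ in these coordinates, and $\cL_M^*$ its dual. Fix a smooth function $\chi\ge0$ with support in $[-2,-1]$ and integral $1$. It is enough to show that, for arbitrarily large $M$, the function
$$G(X,Y,Z)=\chi\Bigl(\frac X\lambda\Bigr)\chi\Bigl(\frac{Y-X^2}{\eps}\Bigr)\prod_{i=1}^{n-2}\chi\Bigl(\frac{Z_i}{\eps}\Bigr)$$
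does not vanish identically on $\cL_M$.

\subsection*{Choice of $M$}
A non-zero vector of $\cL_M$ of length at most $\eps$ solves \eqref{region}, up to sign. So we may assume that there is no such vector when $M$ is large. By transference, the points of $\cL_M^*$ are then $M^{-nc}$-separated.

We claim that there is $a\in(0,\theta/4]$, depending only on $n$ and $\nu$, such that, if $c$ is small enough, there are arbitrarily large $M$ with the following two properties:
\begin{itemize}
\item[(i)] every non-zero $u\in\cL_M$ with $|u|\le M^a$ has $|u_X|>\lambda^{-1/2}$;
\item[(ii)] every non-zero $k\in\cL_M^*$ with $|k|\le M^a$ has $|k_Y|>\lambda^{-1}$.
\end{itemize}
Take $M_0$ large, and use Lemma \ref{times} twice with the parameter $M_0$. Apply it first to $\cL_{M_0}^*$, with the coordinate $Y$ and $b=\theta/4$. Since $g_{M_0^s}\cL_{M_0}^*=\cL^*_{M_0^{1-s}}$, this gives an exponent $a_1$ and a lattice $\cL^*_{M_1}$ with $M_0^{1-\theta/4}\le M_1\le M_0$. Apply it next to $\cL_{M_1}$, with the coordinate $X$ and $b=a_1/2$. This gives an exponent $a_2$ and a lattice $\cL_M$ with $M_1\le M\le M_1M_0^{a_1/2}$. We have $M_0^{1/2}\le M\le M_0^2$, and passing from $M_1$ to $M$ changes each coordinate by a factor at most $M_0^{a_1/2}$. Hence (i) and (ii) hold with $a=a_2/2$.

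Fix such an $M$. By (i) and transference, every translate of a suitable constant multiple of the box $\{|k_X|\le\lambda^{1/2},\ |k_Y|,|k_Z|\le M^{-a}\}$ meets $\cL_M^*$. So there is $v\in\cL_M^*$ with
\begin{equation}\label{v}
|v_X|\ll\lambda^{1/2},\qquad v_Y\asymp M^{-a},\qquad|v_Z|\ll M^{-a}.
\end{equation}

\subsection*{The dual sum}
We have $\widehat G(k)=\lambda\eps^{n-1}\Psi(k)I(k)$, where
$$\Psi(k)=\widehat\chi(\eps k_Y)\prod_i\widehat\chi(\eps k_{Z_i}),\qquad
I(k)=\int\chi(t)\,\ee(-\lambda k_Xt-\lambda^2k_Yt^2)\,dt.$$
Since $\Psi(0)I(0)=1$, Poisson's formula reduces the theorem to the estimate
\begin{equation}\label{dual}
\sum_{k\in\cL_M^*\setminus\{0\}}\Psi(k)I(k)=o(1).
\end{equation}
Below, the constants in exponents $O(c)$ depend only on $n$ and $\nu$.

If $|k_X|\ge5\lambda|k_Y|+1$, integration by parts gives $I(k)\ll_B(\lambda|k_X|)^{-B}$ for every $B$. Together with the decay of $\widehat\chi$, this shows that these terms, and those with $|(k_Y,k_Z)|\ge M^{2c}$, contribute $o(1)$ in absolute value. If $2c<a$, the remaining terms have $|k_Y|>1/\lambda$, by (ii). Among them, at most $\lambda yM^{O(c)}$ have $y\le|k_Y|\le2y$, and for these $I(k)\ll\lambda^{-1}y^{-1/2}$. Summing over dyadic $y$, we may also discard the terms with $|k_Y|\le2M^{-Ac}$, for a suitable $A=A(n)$.

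For the other terms we use the stationary phase formula
$$I(k)=\frac{\ee(\mp1/8)}{\lambda\sqrt{2|k_Y|}}\,\chi\Bigl(\frac{-k_X}{2\lambda k_Y}\Bigr)\,\ee\Bigl(\frac{k_X^2}{4k_Y}\Bigr)+O(\lambda^{-3}|k_Y|^{-3/2}).$$
After inserting smooth cut-offs, the sum in \eqref{dual} becomes
$$\frac1\lambda\sum_{k\in\cL_M^*}\Phi(k_X/\lambda,k_Y,k_Z)\,\ee\Bigl(\frac{k_X^2}{4k_Y}\Bigr)+o(1).$$
Here $\Phi$ and its gradient are bounded by $M^{O(c)}$. At most $\lambda M^{O(c)}$ terms are non-zero, and they satisfy $|k_Y|=M^{O(c)}$ and $|k_X|\asymp\lambda|k_Y|$.

Replace $k$ by $k+hv$ and average over $1\le h\le H=\lfloor M^{a/2}\rfloor$. By \eqref{v}, the argument of $\Phi$ moves by $O(M^{-a/2})$. The sum is therefore at most
\begin{equation}\label{short}
M^{O(c)}\Bigl(M^{-a/2}+\max_k\Bigl|\frac1H\sum_{h=1}^H\ee(\psi_k(h))\Bigr|\Bigr)+o(1),
\qquad\psi_k(h)=\frac{(k_X+hv_X)^2}{4(k_Y+hv_Y)},
\end{equation}
the maximum being taken over the non-zero terms. For $j\ge2$ and $0\le h\le H$, we get from \eqref{v}
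$$|\psi_k^{(j)}(h)|=\frac{j!\,(k_Xv_Y-k_Yv_X)^2\,v_Y^{j-2}}{4|k_Y+hv_Y|^{j+1}}
\asymp\Delta:=M^{2\theta-aj}|k_Y|^{1-j}.$$
Choose $j$ with $a/4\le aj-2\theta<5a/4$. Then $j\ge4$, and $M^{-4a/3}\le\Delta\le M^{-a/5}$ if $c$ is small. Van der Corput's $j$-th derivative estimate \cite[Theorem 5.13]{Ti} gives
$$\frac1H\sum_{h=1}^H\ee(\psi_k(h))\ll\Delta^{1/(2^j-2)}+H^{-4/2^j}\Delta^{-1/(2^j-2)}\ll M^{-a/(5\cdot2^j)}.$$
Neither $a$ nor $j$ depends on $c$. Hence \eqref{short} is $o(1)$ when $c$ is small enough. This proves \eqref{dual} and Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}}

We first recall the decoupling theorem of \cite{BDG}, in the form given in \cite[Theorem 1.2]{GLYZ}. Let $K\ge2$, $\ell=K(K+1)/2$ and $\phi(s)=(s,s^2,\ldots,s^K)$. Let $\rho$ be a negative power of $2$, and $\cC$ the set of midpoints of the dyadic subintervals of $[0,1]$ of length $\rho$. For $s\in\cC$, let $\Pi_s$ be the parallelepiped centred at $\phi(s)$ with sides of lengths $\rho,\ldots,\rho^K$ parallel to $\phi'(s),\ldots,\phi^{(K)}(s)$. If each $f_s$ has Fourier support in $\Pi_s$, then for every $\eta>0$,
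\begin{equation}\label{dec}
\Bigl\|\sum_{s\in\cC}f_s\Bigr\|_{L^{2\ell}}^2\ll_{K,\eta}\rho^{-\eta}\sum_{s\in\cC}\|f_s\|_{L^{2\ell}}^2.
\end{equation}

\begin{Lemma}\label{mean}
Let $d\ge1$. For $s\in\cC^d$, let $z(s)\in\C^d$ satisfy
$$|z_j(s)-s_j-g_j(s_1,\ldots,s_{j-1})|\le\rho^2,\qquad1\le j\le d,$$
where the $g_j$ are complex-valued and bounded by $B$. Then the system
$$\Bigl|\sum_{l=1}^\ell\bigl(z_j(s^l)^k-z_j(s^{\ell+l})^k\bigr)\Bigr|\le\rho^{K+1},\qquad1\le j\le d,\quad1\le k\le K,$$
has $O_{K,d,B,\eta}(\rho^{-d\ell-\eta})$ solutions $s^1,\ldots,s^{2\ell}\in\cC^d$.
\end{Lemma}

\begin{proof}
We may assume that $\rho$ is small. Fix a smooth, compactly supported, non-negative function on $\C^{dK}=\R^{2dK}$ that is positive on the closed unit polydisc. Let $\widehat{f_s}$ be this function, rescaled by $\rho^{K+1}$ and centred at $(z_j(s)^k)_{j,k}$. All the $f_s$ have the same $L^{2\ell}$ norm. When we expand $\|\sum f_s\|_{L^{2\ell}}^{2\ell}$, every term is non-negative, and each solution contributes $\gg\|f_s\|_{L^{2\ell}}^{2\ell}$.

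Fix $s_1,\ldots,s_{j-1}$. The binomial formula gives a surjective real affine map $\C^{dK}\to\R^K$, with bounded coefficients, which sends $(z_i^k)_{i,k}$ to ${\rm Re}\,\phi(z_j-g_j)$. By Taylor's formula at $s_j$, it maps the support of $\widehat{f_s}$ into $\Pi_{s_j}$. So \eqref{dec} and Fubini's theorem decouple the sum over $s_j$. Doing this for $j=1,\ldots,d$ in turn, we get $\|\sum f_s\|_{L^{2\ell}}^2\ll\rho^{-d-d\eta}\|f_s\|_{L^{2\ell}}^2$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

Let $\cH=\{a\in\cE:a_1+\cdots+a_n=0\}$, let $h_1,\ldots,h_{n-1}$ be a basis of $\cH$, and put
$$\cA=\Bigl\{\sum_il_ih_i:\ l_i\in\Z,\ 1\le l_i\le5n^2\Bigr\},\qquad F_a(x)=\sum_{j=1}^na_je^{x_j}.$$
The functions $F_a$ are real on $\cE$ and vanish at $0$.

\begin{Proposition}\label{main}
Let $n\ge3$, let $\kappa$ be as in Theorem \ref{T3}, and let $\Lambda$ be a lattice in $\cE$. For every large $M$, there are $a\in\cA$ and $x$ satisfying \eqref{good} such that $|F_a(x)|\le M^{-\kappa}$.
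\end{Proposition}

Theorem \ref{T3} follows from this. Since $E=\Q(\alpha_1)$, the element $A=(\sigma_j(\alpha_1)-\alpha_1)_j$ is invertible in $\cE$. By \eqref{Lk}, the vectors $h_i=A\,\iota(\beta_{i+1})$ form a basis of $\cH$. Every $a\in\cA$ is then of the form $A\,\iota(\gamma)$, with $\gamma$ in a fixed finite set $\cG\subset E\setminus\{0\}$, and $F_a(x)=L_1(\iota(\gamma)\exp x)$. It remains to apply Lemma \ref{transfer}, with $M$ a large constant multiple of $\eps^{-1/\kappa}$.

\medskip

We now prove Proposition \ref{main}. Put $\delta=M^{-\kappa}$, and suppose that there is no solution.

The product of the successive minima of $\Lambda_M$ is $\ll1/M$, and $\sum_{i\le n}1/i<2\log n$. So, for some $m\le n$, the $m$-th minimum is at most $P^{-13}$, where $P=M^{1/(26m\log n)}$. We have
\begin{equation}\label{tau0}
\delta^{-2}=P^{\tau_0},\qquad\tau_0=0.0052\,m\,n^{-3/4}.
\end{equation}
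If $\tau_0\le6$, a shortest vector of $\Lambda_M$ is a solution, up to sign. Thus $\tau_0>6$, and in particular $m\ge2$.

Let $\Gamma$ be generated by $m$ independent vectors of $\Lambda_M$ of length at most $P^{-13}$. Let $V$ be its real span, and $1/X$ its covolume in $V$. Every point of $V$ is within $O(P^{-13})$ of $\Gamma$. For $R\ge P^{-13}$, the number of points of $\Gamma$ of length at most $R$ is $\asymp XR^m$. The parameters $m,\tau,K$ used below take finitely many values for given $n$, so implied constants may depend on them.

\subsection*{Step 1. Many large exponential sums}
Choose orthonormal coordinates $y_1,\ldots,y_m$ on $V$ such that $[x]_n$ is a non-positive multiple of $y_2$. The first basis vector $v^0$ has $[v^0]_n=0$, so its distance to $\R\one$ is $\gg1$. Now $\R\one$ is the orthogonal of $\cH$ for the form $\sum a_jx_j$. Hence $|\sum_j(h_i)_jv^0_j|\ge2c_1$ for some $i$, where $c_1>0$ is a constant. Letting $l_i$ vary, we see that at least half of the $a\in\cA$ satisfy $|\partial F_a/\partial y_1(0)|\ge c_1$. Consider such an $a$.

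Let $r\in(0,1/2)$ be a constant so small that $|\partial F_a/\partial y_1|\ge c_1/2$ for $|y|\le r$. A second condition on $r$ will appear in Step 2. Fix a smooth function $W$ of $y$, with values in $[0,1]$, that is positive exactly on $\{|y|<r,\ y_2>0\}$. The image of the measure $W\,dy$ under $F_a$ has a smooth density $g$, whose derivatives are bounded uniformly in $V$. Moreover $g(0)\gg1$, because for small $(y_2,\ldots,y_m)$ the equation $F_a=0$ has a root $y_1\ll|(y_2,\ldots,y_m)|$. Put
$$f_a(x,t)=W(x)\ee(tF_a(x)),\qquad S_a(t)=\sum_{x\in\Gamma}f_a(x,t).$$
Comparing the sum with an integral, we get
$$S_a(t)=X\bigl(\widehat g(-t)+O((1+|t|)P^{-13})\bigr).$$

Let $\chi$ be smooth, with support in $[-1,1]$ and integral $1$. As there is no solution,
$$0=\sum_{x\in\Gamma}W(x)\,\delta^{-1}\chi(F_a(x)/\delta)=\int\widehat\chi(\delta t)S_a(t)\,dt.$$
The range $|t|\le P^6$ contributes $X(g(0)+o(1))$, and the range $|t|\ge\delta^{-2}$ contributes $o(X)$. So there is $t_a\in[P^6,P^{\tau_0}]$ with $|S_a(t_a)|\ge Xt_a^{-2}$. By the pigeon-hole principle, there are $\tau\in\frac12\Z\cap[6,\tau_0]$ and a subset $\cA_1$ of $\cA$, of density at least $1/(4n)$, such that, with $T=P^\tau$,
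\begin{equation}\label{large}
T\le t_a\le TP^{1/2},\qquad|S_a(t_a)|\ge XT^{-3}\qquad(a\in\cA_1).
\end{equation}
A non-zero polynomial of degree at most $n$ on $\cH$ vanishes on a proportion at most $n/(5n^2)$ of the grid $\cA$. It therefore does not vanish identically on $\cA_1$. We put
$$K=\lceil64n\tau/m\rceil,\qquad\ell=K(K+1)/2.$$

\subsection*{Step 2. An orthogonality relation}
The subspace $V$ may be in a very special position with respect to the coordinate axes. We correct this by weighting the coordinates. Consider the vectors $\epsilon\in[P^{-4}/T,P^{-4}]^n$ with $\epsilon_n=P^{-4}/T$, and put
$$\cV(\epsilon)=\{v\in\Gamma:\ |v_j|\le\epsilon_j\text{ for }1\le j\le n\}.$$
Choose $\epsilon$ so as to maximize $\#\cV(\epsilon)\prod_{j<n}\epsilon_j^{-2/K}$, and write $\cV=\cV(\epsilon)$. For the choice $\epsilon_1=\cdots=\epsilon_{n-1}=P^{-4}$, the pigeon-hole principle in the last coordinate gives $\gg XP^{-4m}T^{-2}$ points. Since $2\tau\le m/8$ and $2n\tau/K\le m/8$, we obtain
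\begin{equation}\label{many}
\#\cV\gg XP^{-4m}T^{-2-2n/K}\ge XP^{-4m-m/4}.
\end{equation}
Let $J=\{j:\epsilon_j\ge P^{-7/2}/T\}$, so that $n\notin J$. We claim that there are $a^1,\ldots,a^K\in\cA_1$ such that
\begin{equation}\label{frame}
\max_{i\le K}\ \max_{v\in\cV}\ \Bigl|\sum_{j\in J}a^i_jv_jw_j\Bigr|\ge c_2\max_{j\in J}\epsilon_j|w_j|\qquad(w\in\C^n),
\end{equation}
where $c_2>0$ depends only on $\cA$.

Let $\Sigma=\{(v_j/\epsilon_j)_{j\in J}:v\in\cV\}$, a subset of the unit polydisc, and let $\zeta>0$ be a small constant. Suppose that, for some $J'\subset J$, the projection of $\Sigma$ to $\C^{J'}$ lies within $\zeta$ of a complex subspace of dimension $d$. Let $\epsilon'$ be obtained from $\epsilon$ by multiplying the entries indexed by $J'$ by $\zeta$. We can split $\cV$ into $O(\zeta^{-2d})$ classes, in each of which all differences belong to $\cV(\epsilon')$. By maximality,
$$\zeta^{2d}\,\#\cV\ll\#\cV(\epsilon')\le\zeta^{2\#J'/K}\,\#\cV.$$
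For a suitable $\zeta=\zeta(n)$, this forces $d\ge\#J'/K$.

We now use the theorem of Horn \cite{Ho}, extended to matroids by Edmonds \cite{Ed}: a finite family of vectors is a union of $K$ independent subfamilies if every subfamily $J'$ has rank at least $\#J'/K$. Applied to the coordinate functions on $\Sigma$, it gives a partition $J=I_1\cup\cdots\cup I_K$, with empty parts allowed, and vectors $v^l\in\cV$, $l\in J$, for which
\begin{equation}\label{blocks}
\prod_{i=1}^K\bigl|\det(v^l_j/\epsilon_j)_{l,j\in I_i}\bigr|
\end{equation}
is non-zero. The rank condition also holds for any Hausdorff limit of such sets $\Sigma$, since $\zeta$ is fixed. By compactness, we can therefore make \eqref{blocks} larger than a positive constant depending only on $n$.

Consider the $J\times J$ matrix whose row of index $l\in I_i$ is $(a^i_jv^l_j/\epsilon_j)_{j\in J}$. Its determinant is a polynomial of degree at most $n$ in $(a^1,\ldots,a^K)\in(\cH\otimes\C)^K$. As $n\notin J$, there are bounded vectors $a^i\in\cH\otimes\C$ whose restrictions to $J$ are the indicator functions of the $I_i$. At this point the modulus of the determinant is \eqref{blocks}. By the end of Step 1, the maximum modulus on $\cA_1^K$ is a norm on the polynomials of degree at most $n$, and there are finitely many possible sets $\cA_1$. So the determinant is $\gg1$ at some point of $\cA_1^K$. The entries of the matrix being bounded, \eqref{frame} follows.

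Put $|w|_*=T\max_{j\le n}\epsilon_j|w_j|$. We deduce the following statement.

\smallskip
\noindent$(*)$ \emph{Let $w\in\cE$ satisfy $|w|\ll1$ and $P^{-3}\le|w|_*\le P^{-1}$. Then there is $a\in\{a^1,\ldots,a^K\}$ such that, for every smooth $G$ on $V$ with support in $\{|x|\le2r\}$ and derivatives $O(1)$, and for every $B$,}
$$\sum_{x\in\Gamma}G(x)\,\ee\Bigl(t_a\sum_ja_jw_je^{x_j}\Bigr)\ll_BXP^{-B}.$$

Indeed, the indices outside $J$ contribute $O(P^{-7/2})$ to $|w|_*$. Take $a$ and $v$ attaining the maximum in \eqref{frame}; note that $P^{-3}/T\ll|v|\ll P^{-4}$. Split the sum into $O(X)$ sums along lines $x+hv$, $h\in\Z$, and let $\psi(h)$ be the phase on such a line. Put $\Delta=|w|_*t_a/T$, which lies in $[P^{-3},P^{-1/2}]$. If $r$ is small in terms of $c_2$ and $\cA$, then on the support of $G$ we have
$$|\psi'|\asymp\Delta,\qquad\psi^{(i)}\ll\Delta P^{-4(i-1)},\qquad\frac{d^i}{dh^i}G(x+hv)\ll P^{-4i}.$$
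Apply Poisson's formula in $h$. In the integral of frequency $p\in\Z$, each integration by parts gains a factor $P^{-4}/(|p|+\Delta)\ll P^{-1}/(1+|p|)$. This proves $(*)$.

\subsection*{Step 3. A set of shifts}
Let $J_1=\{j:\epsilon_j\ge P^{-5}\}$, and let $\pi$ be the projection of $V$ to the coordinates outside $J_1$. Suppose that $\pi$ has $d_0$ singular values greater than $1/2$. Then $\Gamma$ has $\gg P^{d_0}$ points of length $O(P^{-4})$ whose images under $\pi$ are $3P^{-5}$-separated in the supremum norm. The translates of $\cV$ by these points are disjoint, so $P^{d_0}\#\cV\ll XP^{-4m}$. By \eqref{many}, $d_0\le m/4$. Hence $V$ has a subspace $V_1$ of dimension at least $3m/4$ on which $\max_{j\in J_1}|x_j|\gg|x|$.

Let $d=\lceil m/4\rceil$. The vanishing of a coordinate imposes at most two real conditions. So we can choose successively $x^1,\ldots,x^d\in V_1$ and $j_1,\ldots,j_d\in J_1$ with
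$$|x^i|\ll1,\qquad|x^i_{j_i}|=1,\qquad x^i_{j_h}=0\quad(h<i).$$
Let $\rho$ be a power of $2$ with $\rho\asymp T^{-1/(4K)}$; then $\rho\gg P^{-1/256}$. For $s\in\cC^d$, choose $u(s)\in\Gamma$ within $O(P^{-13})$ of $P^{-6}\sum_is_ix^i$. These points form a set $U$ with $\#U=\rho^{-d}$, and they have length $O(P^{-6})$. The numbers
\begin{equation}\label{z}
z_i(s)=P^6u(s)_{j_i}/x^i_{j_i},\qquad1\le i\le d,
\end{equation}
satisfy the hypothesis of Lemma \ref{mean}.

\subsection*{Step 4. Dilating the shifts}
Define $6=\theta_0>\theta_1>\cdots>\theta_R=\tau/(4K)$ by requiring $\theta_i/\theta_{i+1}\le1+1/(2\tau)$, with equality except possibly at the last step. Put
$$K_i=\lceil\tau/\theta_i\rceil\le2\tau/\theta_i,\qquad C_i=\lfloor P^{6-\theta_i}\rfloor,\qquad D_i=\{C_i,2C_i,\ldots,K_iC_i\},$$
and let $D=D_0\cup\cdots\cup D_R$. Then $K_R=4K$, and
\begin{equation}\label{nodes}
(C_{i+1}/C_i)^{K_{i+1}}\ll P,\qquad\#D\le8K(2+2\tau)\le20K\tau,
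\end{equation}
the second bound coming from a geometric series.

For ${\bf u},{\bf u}'\in U^\ell$, consider the elements of $\cE$
$$w(c)=\sum_{l=1}^\ell\bigl(\exp(cu_l)-\exp(cu'_l)\bigr),\qquad p_k=\sum_{l=1}^\ell\bigl(u_l^k-(u'_l)^k\bigr).$$
For $c\in D_i$ and $u\in U$ we have $|cu|\ll P^{-\theta_i}$. Therefore
\begin{equation}\label{taylor}
w(c)=\sum_{k=1}^{K_i}\frac{c^kp_k}{k!}+O(1/T)\quad(c\in D_i),\qquad C_i^kp_k\ll1/T\quad(K_i<k\le K_R).
\end{equation}
An element of size $O(1/T)$ has $|\cdot|_*$-norm $O(P^{-4})$.

Partition $U^\ell$ according to the values of $\sum_lu_l^k$, $1\le k\le K_0$, up to precision $1/T$. There are $O(T^{n\tau})$ classes. Call a pair $({\bf u},{\bf u}')$ in the same class \emph{exceptional} if there is no $c\in D$ with $P^{-3}\le|w(c)|_*\le P^{-1}$. We claim that, for every $\eta>0$,
\begin{equation}\label{exc}
\text{the number of exceptional pairs is }\ll T^\eta(\#U)^\ell.
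\end{equation}

For an exceptional pair, we show by induction on $i$ that $|w(c)|_*<P^{-3}$ for all $c\in D_i$. For $i=0$, this follows from \eqref{taylor} and the definition of the classes. Suppose that it holds for $i$. Inverting the Vandermonde system in \eqref{taylor}, we get
\begin{equation}\label{coef}
|C_i^kp_k|_*\ll P^{-3},\qquad1\le k\le K_R.
\end{equation}
If $i<R$, then \eqref{nodes} and \eqref{taylor} give $|w(c)|_*\ll P^{-2}$ for $c\in D_{i+1}$. Since the pair is exceptional, it follows that $|w(c)|_*<P^{-3}$ for these $c$. This completes the induction.

Thus \eqref{coef} holds for $i=R$. For $j\in J_1$, the $j$-th coordinate of $C_R^kp_k$ is then $\ll P^2/T\le T^{-2/3}$. As $C_R\asymp\rho P^6$, the sums in Lemma \ref{mean}, formed with the numbers \eqref{z}, are
$$\ll\rho^{-K}T^{-2/3}\ll T^{-5/12}=o(\rho^{K+1}).$$
That lemma now gives \eqref{exc}.

\subsection*{Step 5. Conclusion}
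Let $N=K\,\#D\le20K^2\tau$. For a family ${\bf x}=(x_{i,c})\in\Gamma^N$, indexed by $1\le i\le K$ and $c\in D$, and for $u\in U$, put
$$\Phi({\bf x},u)=\prod_{i,c}f_{a^i}(x_{i,c}+cu,\,t_{a^i}).$$
Since $cu\in\Gamma$, we have $\sum_{\bf x}\Phi({\bf x},u)=\prod_{i,c}S_{a^i}(t_{a^i})$ for every $u$. Also $\Phi({\bf x},u)=0$ unless all $|x_{i,c}|\le2r$, which leaves $O(X^N)$ families ${\bf x}$. By \eqref{large}, H\"older's inequality, and the Cauchy--Schwarz inequality over the classes,
\begin{align*}
X^NT^{-6\ell N}(\#U)^{2\ell}&\ll\sum_{\bf x}\Bigl|\sum_{u\in U}\Phi({\bf x},u)\Bigr|^{2\ell}\\
&\ll T^{n\tau}\sum_{({\bf u},{\bf u}')}\Bigl|\sum_{\bf x}\prod_{l=1}^\ell\Phi({\bf x},u_l)\overline{\Phi({\bf x},u'_l)}\Bigr|,
\end{align*}
where $({\bf u},{\bf u}')$ runs over the pairs in a common class. The last sum over ${\bf x}$ is a product of $N$ sums of the shape considered in $(*)$, with $a=a^i$ and $w=w(c)$. Each of them is $O(X)$. If the pair is not exceptional, one of them is $O_B(XP^{-B})$ for every $B$. With \eqref{exc}, we obtain
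$$(\#U)^\ell\ll T^{\,n\tau+6\ell N+\eta}.$$
On the other hand, $(\#U)^\ell=\rho^{-d\ell}\gg T^{m(K+1)/32}$, and $n\tau\le mK/64$. Taking $\eta=1/100<m/64$, we find for large $M$ that
$$mK/64\le6\ell N=3K(K+1)N.$$
Since $n\tau/m\ge6$, we have $K+1\le65n\tau/m$. Hence
$$m\le192(K+1)N\le3840\,(65n\tau/m)^3\,\tau,$$
which gives $m\le181\,n^{3/4}\tau$. But $181\,n^{3/4}\tau\le181\cdot0.0052\,m<m$ by \eqref{tau0}. This contradiction proves Proposition \ref{main}, and with it Theorem \ref{T3}. \qed

\section{Additional remarks}

Theorems \ref{T2} and \ref{T3} do not reach the hyperplane $\sum\nu_i=1$. For a basis with no vanishing $c_{ij}^k$, we know no attainable vector on this hyperplane with $\max\nu_i>2\min\nu_i$. We also do not know whether the hypothesis $E=\Q(\alpha_1)$ can be removed from Theorem \ref{T3}.

There is a concrete obstacle to proving the whole conjecture with $\gamma=\beta_n$. Let $E=\Q(\alpha_1)$ be totally real, with $n\ge5$, and write $[x]_1=\sum a_jx_j$. Suppose that exactly one of the $a_j$ is negative. This can be arranged by the choice of $\alpha_2,\ldots,\alpha_n$, since $\beta_n$ can be any non-zero element orthogonal to $1$ and $\alpha_1$. The form $\sum a_jx_j^2$ has signature $(n-1,1)$, and $\one$ is isotropic. So the form is positive definite on the span of $b_2,\ldots,b_{n-1}$, which is a complement of $\R\one$ in the orthogonal of $\one$. Now the lattice
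$$\Z b_1+M^{-1/(n-2)}(\Z b_2+\cdots+\Z b_{n-1})+\Z b_n$$
has covolume $\asymp1/M$, and its non-zero points in a fixed neighbourhood of the origin satisfy
$$[\exp x]_1\asymp|x|^2\gg M^{-2/(n-2)}.$$
Thus an argument that stays near $\beta_n$ and uses only the covolume of $\Lambda_M$ cannot give $\nu_1>2/(n-2)$. This explains why the proof of Theorem \ref{T3} uses several elements $\gamma$, at the price of saving nothing in the other coordinates.

\end{document}
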